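# A short proof that an almost periodically driven integrate-and-fire neuron has a firing rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasprzak, Nawrocki and Signerska-Rynkowska proved that a leaky integrate-and-fire neuron has a positive, finite firing rate, independent of the starting time, if its input is Stepanov almost periodic and uniformly exceeds the leak. Their proof relies on Kwapisz's rotation theory for maps with almost periodic displacement. We give a one-page proof from the definitions. It rests on one observation: a delay of a single spike absorbs the error that an almost period produces over many spikes. A continuous-time version of the argument shows that the firing rate exists for every Stepanov almost periodic input, with no sign condition.

## 1. Introduction

### Setting

Let $\sigma\ge 0$ and $f\in L^1_{\rm loc}(\mathbb R)$. In the leaky integrate-and-fire model the potential obeys
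$$x'=-\sigma x+f(t),$$
and is reset to $0$ whenever it reaches $1$. Each such reset is a *spike*. If $x(t)=0$, variation of constants shows that the next spike occurs at time
$$\Phi(t)=\inf\Big\{t_*>t:\ \int_t^{t_*}(f(u)-\sigma)e^{\sigma u}\,du\ge e^{\sigma t}\Big\}.$$
The map $\Phi$ is the *firing map*. The *firing rate* is
$$\operatorname{Fr}(t)=\lim_{m\to\infty}\frac{m}{\Phi^m(t)},$$
when the limit exists.

For $L,\delta>0$ let
$$E(L,\delta)=\Big\{\tau\in\mathbb R:\ \int_t^{t+L}|f(u+\tau)-f(u)|\,du<\delta\ \text{ for all }t\Big\}.$$
The input is *Stepanov almost periodic*, written $f\in S^1$, if each $E(L,\delta)$ is relatively dense, that is, meets every closed interval of some length $\ell=\ell(L,\delta)$. The usual definition takes $L=1$. It is equivalent, since $E(1,\delta/\lceil L\rceil)\subseteq E(L,\delta)$.

**Theorem 1.** *Let $f\in S^1$, and suppose that $f-\sigma\ge c$ almost everywhere for some $c>0$. Then there is $\rho\in(0,1/c]$ such that*
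$$\frac{\Phi^m(t)-t}{m}\longrightarrow\rho\qquad\text{uniformly in }t\in\mathbb R.$$
*In particular, $\operatorname{Fr}(t)$ exists for every $t$, and $\operatorname{Fr}(t)=\operatorname{Fr}(0)\in(0,\infty)$.*

The last sentence is the firing-rate theorem of [1, Theorem 6.14], under the same hypotheses.

### Previous work

For periodic inputs, the firing rate is obtained from the rotation theory of circle maps [3, 5, 8]. For $\sigma=0$, it is given by the mean value of the input [3, 4].

The only proof of the general theorem that I know is the one in [1]. Besides the monotonicity of $\Phi$, it uses four ingredients:

1. The displacement $\Phi-\mathrm{id}$ is Bohr almost periodic [1, Theorem 4.18]. Its continuity is quoted from [5].
2. The displacement is bounded away from zero [1, Theorem 4.11]. This uses a quoted uniform integrability property of Stepanov functions.
3. A nondecreasing map whose displacement has these two properties has a unique rotation number. This is a theorem of Kwapisz [2], who studies such maps through induced maps of compact abelian groups. It supplies the existence of the limit.
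4. The firing rate does not depend on the starting time [1, Proposition 6.7], following Brette [3].

Jäger [6] takes an ergodic-theoretic route. He obtains the firing rate for almost every realisation of a bounded ergodic input from Kingman's subadditive theorem. He obtains it for every realisation from Herman's theorem [7], assuming continuous, uniquely ergodic forcing and a vector field that is positive at reset and at threshold. He notes that without positivity the flow can be discontinuous, and that this obstructs the passage to every realisation.

### What is new

Section 2 proves Theorem 1 directly. It uses none of the four ingredients, no compactification and no ergodic theory, and it quotes no theorem about rotation numbers or almost periodic functions.

The new step is inequality (2) below. The rest adapts two classical ideas: moving a window by an almost period, as in Bohr's proof that the mean value exists, and bracketing the average displacement, as in Poincaré's theory of circle maps.

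The later sections are supplements and are not needed for Theorem 1. Section 3 recovers ingredients 1 and 3 in a few lines each. Section 4 proves the following extension, which to my knowledge is new.

**Theorem 2.** *Let $\sigma\ge0$ and let $f\in S^1$ be arbitrary. Let $N_s(t)$ be the number of spikes in $(s,t]$ of the neuron started from $x(s)=0$. There is $r\in[0,\infty)$ such that $N_s(t)/t\to r$ as $t\to\infty$, for every $s$. In particular, $\operatorname{Fr}(s)=r$ whenever all the iterates $\Phi^m(s)$ are defined.*

## 2. Proof of Theorem 1

Put $h=f-\sigma\ge c$. The function $G(t)=\int_0^t h(u)e^{\sigma u}\,du$ is continuous, strictly increasing and unbounded above, and $\Phi$ is determined by
$$G(\Phi(t))=G(t)+e^{\sigma t}.$$
So $\Phi$ is everywhere defined and increasing, and $t<\Phi(t)\le t+1/c$. Telescoping gives
$$\int_t^{\Phi^j(t)}h(u)e^{\sigma u}\,du=\sum_{i=0}^{j-1}e^{\sigma\Phi^i(t)}.\tag{1}$$
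In particular $G(\Phi^j(0))\ge j$, so $\Phi^j(0)\to\infty$.

**Step 1: one spike absorbs the error of $n$ spikes.** Fix $n\ge1$, and put $L=(n+1)/c$ and $E_n=E(L,e^{-\sigma L})$. We claim that
$$\Phi^j(t+\tau)\le\Phi^{j+1}(t)+\tau\qquad(t\in\mathbb R,\ \tau\in E_n,\ 0\le j\le n).\tag{2}$$

Write $t_i=\Phi^i(t)$ and $s_i=\Phi^i(t+\tau)-\tau$. The claim is that $s_j\le t_{j+1}$. This is clear for $j=0$; assume it for all indices below $j$.

Since $t_{j+1}\le t+L$, replacing $h(u)$ by $h(u+\tau)$ changes $\int_t^{t_{j+1}}h(u)e^{\sigma u}\,du$ by at most $e^{\sigma(t+L)}e^{-\sigma L}=e^{\sigma t}$. This is exactly the first term of the sum in (1). Hence
$$\int_t^{t_{j+1}}h(u+\tau)e^{\sigma u}\,du\ \ge\ \sum_{i=1}^{j}e^{\sigma t_i}\ \ge\ \sum_{i=0}^{j-1}e^{\sigma s_i}\ =\ \int_t^{s_j}h(u+\tau)e^{\sigma u}\,du.$$
The second inequality is the induction hypothesis. The equality is (1) at the point $t+\tau$, divided by $e^{\sigma\tau}$. As $h>0$, we get $s_j\le t_{j+1}$, proving (2).

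**Step 2: all orbits advance at nearly the same speed.** Let
$$a_m=\inf_t\,(\Phi^m(t)-t),\qquad b_m=\sup_t\,(\Phi^m(t)-t),$$
so that $0\le a_m\le b_m\le m/c$. Split $m$ iterations into $k=\lceil m/n\rceil$ blocks of length at most $n$. Applying (2) to each block, and using that $\Phi$ is increasing, gives
$$\Phi^m(t+\tau)\le\Phi^{m+k}(t)+\tau\qquad(t\in\mathbb R,\ \tau\in E_n).$$

The set $E_n$ meets every closed interval of some length $\ell_n$. Given any $s$ and $t$, choose $\tau\in E_n$ with $s\le t+\tau\le s+\ell_n$. Then
$$\Phi^m(s)-s\ \le\ \Phi^m(t+\tau)-s\ \le\ \Phi^{m+k}(t)-t+\ell_n.$$
Taking the supremum over $s$ and the infimum over $t$ yields
$$b_m\ \le\ a_{m+k}+\ell_n\ \le\ a_m+k/c+\ell_n.\tag{3}$$
Thus $\limsup_m(b_m-a_m)/m\le 1/(nc)$. Since $n$ is arbitrary, $(b_m-a_m)/m\to0$.

**Step 3: the limit.** Splitting $mp$ iterations into equal blocks in two ways gives
$$p\,a_m\le a_{mp}\le b_{mp}\le m\,b_p.$$
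So $a_m/m\le b_p/p$ for all $m,p\ge1$. Therefore $\rho=\sup_m a_m/m$ lies in every interval $[a_m/m,\,b_m/m]$. This interval also contains $(\Phi^m(t)-t)/m$ for every $t$, and its length tends to $0$. Uniform convergence follows, and $\rho\le1/c$.

Finally, $b_m\ge\Phi^m(0)\to\infty$. The first inequality in (3), with $n=1$, then shows that some $a_j$ is positive. Hence $\rho>0$, and $m/\Phi^m(t)\to1/\rho$ for every $t$. ∎

## 3. The two theorems used in the earlier proof

For completeness we prove the other principal result of [1], Theorem 4.18. The argument is a one-sided form of the estimate used there.

**Proposition 3.** *Under the hypotheses of Theorem 1, $\Psi=\Phi-\mathrm{id}$ is Bohr almost periodic.*

*Proof.* The formula $\Phi(t)=G^{-1}(G(t)+e^{\sigma t})$ shows that $\Psi$ is continuous. Let $\varepsilon>0$ and $\tau\in E(1/c,c\varepsilon)$. Splitting the integral at $\Phi(t)\le t+1/c$ gives
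$$\int_t^{\Phi(t)+\varepsilon}h(u+\tau)e^{\sigma u}\,du\ \ge\ \big(e^{\sigma t}-c\varepsilon e^{\sigma\Phi(t)}\big)+c\varepsilon e^{\sigma\Phi(t)}=e^{\sigma t}.$$
So $\Psi(t+\tau)\le\Psi(t)+\varepsilon$ for all $t$. The set $E(1/c,c\varepsilon)$ is symmetric, so the same holds for $-\tau$. Hence $\sup_t|\Psi(t+\tau)-\Psi(t)|\le\varepsilon$ for a relatively dense set of $\tau$. ∎

Section 2 also proves the case of Kwapisz's theorem that [1] quotes.

**Proposition 4** (cf. [2]). *Let $F=\mathrm{id}+g$ be nondecreasing, where $g$ is Bohr almost periodic and $\gamma=\inf g>0$. Then $(F^m(t)-t)/m$ converges uniformly to a positive constant.*

*Proof.* A Bohr almost periodic function is bounded and uniformly continuous, so $F$ is uniformly continuous. Fix $n$. If $\tau$ is an $\eta$-almost period of $g$, the map $F(\cdot+\tau)-\tau$ is uniformly within $\eta$ of $F$. For $\eta$ small enough, its first $n$ iterates are therefore uniformly within $\gamma$ of those of $F$. Thus
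$$F^j(t+\tau)-\tau\le F^j(t)+\gamma\le F^{j+1}(t)\qquad(0\le j\le n),$$
which is (2). Steps 2 and 3 now apply verbatim, with $\sup g$ in place of $1/c$. ∎

## 4. Inputs of arbitrary sign: proof of Theorem 2

Without a sign condition, $\Phi$ may be discontinuous, non-monotone or only partly defined. We therefore compare potentials instead of spike times, using the standard lift of the potential, as in [6].

**The lift.** The number $A=\sup_t\int_t^{t+1}|f|$ is finite, because every unit interval can be moved into one fixed bounded interval by an element of $E(1,1)$.

Start the neuron at time $s$, and write $N=N_s$. Take $x$ right-continuous, so that $x<1$. Whenever $b=\Phi(a)$, we have
$$1=\int_a^b e^{-\sigma(b-u)}f(u)\,du\le\int_a^b|f|.$$
Hence $N(t)\le A(t-s+1)$, and spikes do not accumulate.

Put $X=x+N$. The jumps cancel, so $X$ is locally absolutely continuous. We have $X<N+1$ everywhere, and $X=N$ at time $s$ and at each spike. Consequently
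$$N(t)=\Big\lfloor\max_{[s,t]}X\Big\rfloor,\qquad X'+\sigma X=f+\sigma N,\qquad X'\ge-|f|-\sigma,\tag{4}$$
the last two almost everywhere. Let $Y$ and $M$ be the lift and spike count for a second starting time $s'$, possibly equal to $s$.

**Gaining one spike takes a long time.** Fix $L>0$ and $\tau\in E(L,e^{-\sigma L})$ with $s+\tau\ge s'$. Put
$$D(t)=X(t)-Y(t+\tau)\qquad(t\ge s).$$
Suppose that $D$ reaches an integer $k\ge D(s)+1$. Let $a<b$ be the first times at which it equals $k-1$ and $k$, respectively.

On $[s,b]$ we have $X(t)\le Y(t+\tau)+k$. The first formula in (4) then gives $N(t)\le M(t+\tau)+k$ on that interval. By the second formula,
$$\big(e^{\sigma t}(D(t)-k)\big)'\le e^{\sigma t}\,|f(t)-f(t+\tau)|\qquad\text{a.e. on }[s,b].$$
Integrating over $[a,b]$ gives
$$e^{\sigma a}\le e^{\sigma b}\int_a^b|f(t)-f(t+\tau)|\,dt.$$
By the choice of $\tau$, this forces $b-a>L$.

So the first passages of $D$ through $\lceil D(s)\rceil,\lceil D(s)\rceil+1,\dots$ are more than $L$ apart. Hence $D(s+T)\le D(s)+2+T/L$ for every $T>0$. Since $X(s)=0$, this says
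$$Y(s+\tau+T)-Y(s+\tau)\ \ge\ X(s+T)-T/L-2.\tag{5}$$

**The limit.** Choose $\ell$ so that $E(L,e^{-\sigma L})$ meets every closed interval of length $\ell$. Every interval $[v,v+T+\ell]$ with $v\ge s'$ contains an interval $[s+\tau,s+\tau+T]$ to which (5) applies. The two remaining pieces have total length $\ell$, and on them we use $Y'\ge-|f|-\sigma$. This gives
$$Y(v+T+\ell)-Y(v)\ \ge\ X(s+T)-T/L-C,$$
where $C=2+(A+\sigma)(\ell+2)$ does not depend on $v$ or $T$.

Sum this over consecutive intervals of length $T+\ell$, starting at $s'$. On the last, incomplete interval use the lower bound for $Y'$ again. We obtain
$$\liminf_{t\to\infty}\frac{Y(t)}t\ \ge\ \frac{X(s+T)-T/L-C}{T+\ell}.$$
Take the upper limit as $T\to\infty$, and then let $L\to\infty$:
$$\liminf_{t\to\infty}\frac{Y(t)}t\ \ge\ \limsup_{t\to\infty}\frac{X(t)}t.$$

The starting times $s,s'$ were arbitrary, so $X(t)/t$ has a limit $\lambda$ independent of $s$. The bound on $N$ and the last formula in (4) give $-A-\sigma\le\lambda\le A$. The first formula in (4) now gives
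$$N_s(t)/t\longrightarrow r=\max(\lambda,0).$$

If all the iterates $\Phi^m(s)$ are defined, they tend to infinity and $N_s(\Phi^m(s))=m$. Hence $\operatorname{Fr}(s)=r$. ∎

## References

Theorem numbers for [1] refer to the arXiv version of October 2016.

[1] P. Kasprzak, A. Nawrocki, J. Signerska-Rynkowska, *Integrate-and-fire models with an almost periodic input function*, arXiv:1610.04434.

[2] J. Kwapisz, *Poincaré rotation number for maps of the real line with almost periodic displacement*, Nonlinearity 13 (2000), 1841–1854.

[3] R. Brette, *Dynamics of one-dimensional spiking neuron models*, J. Math. Biol. 48 (2004), 38–56.

[4] W. Marzantowicz, J. Signerska, *Firing map of an almost periodic input function*, arXiv:1106.3309.

[5] W. Marzantowicz, J. Signerska, *On the interspike-intervals of periodically-driven integrate-and-fire models*, arXiv:1304.3276.

[6] T. Jäger, *Neuronal coding of pacemaker neurons – a random dynamical systems approach*, arXiv:0903.4664.

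[7] M. R. Herman, *Une méthode pour minorer les exposants de Lyapounov et quelques exemples montrant le caractère local d'un théorème d'Arnold et de Moser sur le tore de dimension 2*, Comment. Math. Helv. 58 (1983), 453–502.

[8] J. P. Keener, F. C. Hoppensteadt, J. Rinzel, *Integrate-and-fire models of nerve membrane response to oscillatory input*, SIAM J. Appl. Math. 41 (1981), 503–517.
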